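\documentclass{scrartcl}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theoremN}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{definitionI}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\inte}{int}
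\DeclareMathOperator*{\holim}{holim}

\title{An equivariant Mather--Thurston theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact Lie group $G$ act smoothly on a compact manifold $M$. We prove that the classifying space for flat trivialized $M$-bundles with equivariant $C^r$ holonomy, $1\le r\le\infty$, admits an acyclic map to a space assembled from local data at the orbits. For finite $G$, the target is the space of equivariant sections of a bundle whose fibre is a genuine equivariant form of Haefliger's classifying space. This extends the theorem of Mather and Thurston, with no assumption on the isotropy of the action.

As an application, we show for finite $G$ that the discrete and the topological group of equivariant $C^1$-diffeomorphisms have the same homology if and only if no subgroup of $G$ has an isolated fixed point. In general, the difference comes entirely from the germs at those points. For the trivial group we obtain a short proof of a theorem of Tsuboi.
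\end{abstract}

\tableofcontents

\section{Introduction}

A topological group $D$ has two classifying spaces: $BD$ classifies bundles with structure group $D$, and $BD^\delta$, formed with the discrete topology, classifies flat bundles. Their difference is measured by the homotopy fibre $\Bb D=\Sing(D)/D^\delta$ of $BD^\delta\to BD$. For diffeomorphism groups, the basic result about this fibre compares it with Haefliger's classifying space $\Bb\Gamma^r_n$ for $C^r$-foliations of codimension $n$ with framed normal bundle \cite{Hae71}.

\begin{theoremN}[Mather, Thurston]
For a closed $n$-manifold $M$, the space $\Bb\Diff^r(M)$ has the homology of the space of sections of a bundle over $M$ with fibre $\Bb\Gamma_n^r$, associated to the tangent bundle.
\end{theoremN}

This is due to Mather \cite{Mat73} in dimension one and to Thurston \cite{Thu74} in general. Other proofs were given by Segal and McDuff \cite{Seg78,McD80} and by Meigniez \cite{Mei21}, and Nariman \cite{Nar23} established the contact and PL analogues. For $r=1$, Tsuboi \cite{Tsu89} showed that $\Bb\Gamma^1_n$ is contractible, so that $B\Diff^1(M)^\delta\to B\Diff^1(M)$ is a homology equivalence.

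In this paper we solve the corresponding problems for manifolds with symmetry. Let $M$ be a compact smooth $G$-manifold, where $G$ is a compact Lie group. We write $\Diff^r_G(M)$ for the group of equivariant $C^r$-diffeomorphisms which are the identity near $\partial M$. This group preserves the strata of the action, so one expects a separate local contribution from each type of orbit. Two definitions are needed to make this precise.

\begin{definitionI}
For a $G$-manifold $U$, let $F(U)$ be the simplicial set of foliations of $\Delta^\bullet\times U$ complementary to the fibres $U$, whose local holonomy maps are equivariant and of class $C^r$ (see Definition~\ref{def:connection}). A \emph{tube} is a $G$-manifold $G\times_HW$, where $W$ is a representation of a closed subgroup $H$. We put
\[ \Phi(U)=\holim_{G\times_HW\hookrightarrow U}F(G\times_HW)\,, \]
the limit being taken over the $\infty$-category of tubes openly embedded in $U$. For compact $M$, let $\Phi_\partial(M)$ be the homotopy fibre of the restriction from $\Phi(\inte M)$ to an open collar, over the horizontal foliation.
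\end{definitionI}

\begin{definitionI}
For a representation $V$ of a finite group $H$, let $\Bb\Gamma^r(H,V)$ be the space $F(V)$ formed with respect to $H$. If $G$ is finite, we call $x\in M$ \emph{isolated} if $(T_xM)^{G_x}=0$, that is, if $x$ is an isolated fixed point of some subgroup.
\end{definitionI}

For trivial $H$, the space $\Bb\Gamma^r(H,\R^n)$ is the usual model of $\Bb\Gamma^r_n$ by foliated products.

\begin{thmx}[Equivariant Mather--Thurston theorem]\label{thm:A}
For every compact Lie group $G$, every compact $G$-manifold $M$ and every $1\le r\le\infty$, restriction to tubes defines an acyclic map
\[ \Bb\Diff^r_G(M)\longrightarrow\Phi_\partial(M)\,. \]
\end{thmx}

For finite groups, the target can be expressed in genuine equivariant homotopy theory.

\begin{thmx}[Finite groups]\label{thm:B}
Let $G$ be finite. There is a $(G\times O(n))$-space $X$ whose fixed points under the graph of a representation $V\colon H\to O(n)$ of a subgroup $H\le G$ are equivalent to $\Bb\Gamma^r(H,V)$. These spaces are $(\dim V^H)$-connected, and the following holds.
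\begin{itemize}
\item For a compact $G$-manifold $M$ of dimension $n$, there is an acyclic map from $\Bb\Diff^r_G(M)$ to the space of equivariant sections of $\Fr(M)\times_{O(n)}X\to M$ which agree with a fixed section on $\partial M$.
\item For an $n$-dimensional $G$-representation $V$, there is an acyclic map
\[ \Bb\Diff^r_G(D(V))\longrightarrow(\Omega^VX)^G\,, \]
where $G$ acts on $X$ through the graph of $V$.
\end{itemize}
\end{thmx}

In particular, for closed $M$ the homology of $\Bb\Diff^r_G(M)$ depends only on the $G$-homotopy type of $M$ together with its tangent $G$-bundle. In class $C^1$ we can say much more.

\begin{thmx}[Equivariant Tsuboi theorem]\label{thm:C}
Let $G$ be finite and let $M$ be a compact $G$-manifold of positive dimension. Let $x_1,\dots,x_m$ represent the orbits of isolated points. Passing to germs gives an acyclic map
\[ \Bb\Diff^1_G(M)\longrightarrow\prod_{j=1}^m\Bb\Gamma^1(G_{x_j},T_{x_j}M)\,. \]
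The map $B\Diff^1_G(M)^\delta\to B\Diff^1_G(M)$ is a homology equivalence if and only if there are no isolated points, and in that case it is acyclic.
\end{thmx}

If $V^H=0$, then $\Bb\Gamma^r(H,V)$ is the homotopy fibre of the map from the classifying space of the discrete group of equivariant germs at $0\in V$ to $B\GL(V)^H$. We do not compute its homology. It does retract onto $\Bb\GL(V)^H$, so the homology of $\prod_j\Bb\GL(T_{x_j}M)^{G_{x_j}}$ is a direct summand of that of $\Bb\Diff^1_G(M)$. For example, the involution $-1$ of the $n$-torus produces $2^n$ factors $\Bb\GL_n(\R)$. In contrast, for a finite group of rotations of $S^3$ about a great circle, every bundle with structure group $\Diff^1_G(S^3)$ over a closed manifold is bordant to a flat one.

For free actions of finite groups, the three theorems reduce to the classical ones for $M/G$. For other actions, the earlier results that we know of concern the first homology. Banyaga \cite{Ban77} and Abe and Fukui \cite{AF78} proved perfectness theorems for free actions of tori and of compact Lie groups, respectively. Abe and Fukui later computed $H_1$ in cohomogeneity one \cite{AF01} and for finite groups \cite{AF08}. The closest precedent for Theorem~\ref{thm:C} is their result that the identity component of the group of compactly supported equivariant $C^\infty$-diffeomorphisms of a representation $V$ of a finite group $G$ is perfect if $V^G\ne0$, while its abelianization is detected by the derivative at the origin if $V^G=0$.

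\subsection*{Proof strategy}

Theorem~\ref{thm:A} is proved by induction over equivariant handles. Following Segal and McDuff, we show that restriction of foliations is a homology fibration. In general we only prove this for local systems with solvable monodromy, and the germ groups at isolated points are far from solvable. We therefore remove tubes around those points first. On the tubes there is nothing to prove, and the contribution of their complement is built out of loop spaces. A similar separation according to whether $V^H$ vanishes is used in equivariant loop space theory \cite{RS00,Jur25}.

For Theorem~\ref{thm:C}, it remains to prove acyclicity for a representation containing a fixed line. As in Tsuboi's work \cite{Tsu85,Tsu89}, the aim is to subdivide a cycle until an infinite repetition, in the manner of Mather \cite{Mat71}, converges in class $C^1$. The difficulty is that subdivision increases the number of simplices without bound. We deal with it by proving a stronger statement, about families of cycles whose sizes tend to zero, by induction on the degree. The inductive hypothesis closes up each small simplex to a small cycle. Arbitrarily many of these cycles can then be placed side by side along the fixed line without increasing the number of simplices.

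\section{Preliminaries}

We fix a compact Lie group $G$, a dimension $n\ge1$ and $r\in\{1,2,\dots,\infty\}$. Subsets, functions and metrics on $G$-manifolds are understood to be invariant, and maps between $G$-manifolds to be equivariant. A singular simplex in a group of compactly supported diffeomorphisms is required to have support in one compact set.

\subsection{Acyclic maps}

A map is \emph{acyclic} if its homotopy fibres have the integral homology of a point. Equivalently, it is an isomorphism on homology for every local system on the target. Acyclic maps are closed under composition and homotopy base change. Hence a map of fibre sequences with connected bases, which is acyclic on bases and fibres, is acyclic on total spaces. An acyclic map with simply connected source is an equivalence.

We call a local system $E$ \emph{solvable} if its monodromy group on each component is solvable. An \emph{$E$-equivalence} is a map inducing an isomorphism on $H_*(-;E)$; pullbacks of $E$ are again denoted by $E$.

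Our simplicial sets come from presheaves on the category of standard simplices and all continuous maps. Subpresheaves $X_\alpha\subset X$ \emph{cover} $X$ if every element of $X(\Delta^k)$ lies, locally on $\Delta^k$, in some $X_\alpha$. Barycentric subdivision then shows that $\bigcup X_\alpha\to X$ is an $E$-equivalence for every $E$. In particular, a cover has a Mayer--Vietoris spectral sequence.

\subsection{Flat connections}

We describe foliations by their holonomy. Let $N$ be a $G$-manifold without boundary, $C\subset N$ a closed subset, and $T$ an open subset of a compact polyhedron.

\begin{definition}\label{def:connection}
A \emph{flat connection} on $T\times C$ is the germ, along $\{(t,t,x)\mid t\in T,\ x\in C\}\subset T\times T\times N$, of a map $(s,t,x)\mapsto h_{s,t}(x)\in N$ with the following properties. It is equivariant and $C^r$ in $x$, its $x$-derivatives of order at most $r$ are jointly continuous, and
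\[ h_{t,t}=\id\,,\qquad h_{s,t}\circ h_{t,u}=h_{s,u} \]
as germs at the points with $s=t=u$ and $x\in C$. The \emph{trivial} connection is $h_{s,t}=\id$. Flat connections form a presheaf $F(C)$ in the variable $T$. For closed $A\subset C$, we write $F(C,A)$ for the subpresheaf of connections whose germ along $A$ is trivial.
\end{definition}

The simplicial set $F(C,A)$ has a single vertex. A continuous family of equivariant local diffeomorphisms $e_t$, defined near $C'$ and carrying $C'$ into $C$, pulls back connections by
\[ (e^*h)_{s,t}=e_s^{-1}\,h_{s,t}\,e_t\,. \]
Thus isotopies induce homotopies, and so do isotopies which are stationary near $A$ in the relative case.

For compact $M$, put $A_M=\partial M\times[0,\infty)$ and $\widehat M=M\cup A_M$. A connection on $\Delta^k\times\widehat M$ which is trivial along $A_M$ integrates to a family of diffeomorphisms $\sigma(t)$ with $h_{s,t}=\sigma(s)\sigma(t)^{-1}$. This family is unique up to right multiplication by a constant. Therefore
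\begin{equation}\label{eq:bar}
F(\widehat M,A_M)=\Bb\Diff^r_G(M)\,.
\end{equation}

\begin{lemma}\label{lem:extend}
Suppose that $C\setminus A$ is relatively compact and contained in an open set $U$. Let $\sigma\in F(C,A)(T)$ and $t_0\in T$. For $t$ near $t_0$ there is a continuous family of equivariant $C^r$-diffeomorphisms $\varphi_t$ of $N$, supported in a compact subset of $U\setminus A$, such that $\varphi_{t_0}=\id$ and $\sigma_{s,t}=\varphi_s\varphi_t^{-1}$ along $C$.
\end{lemma}
\begin{proof}
Over a compact neighbourhood of $t_0$, the connection is trivial outside a compact set $C'\subset C\setminus A$. Choose a metric, and a function $\chi$ which equals $1$ near $C'$ and is supported in a sufficiently small neighbourhood of $C'$. Put
\[ \varphi_t(x)=\exp_x\bigl(\chi(x)\exp_x^{-1}\sigma_{t,t_0}(x)\bigr)\,. \]
For $t$ near $t_0$ this is $C^1$-close to the identity, hence a diffeomorphism, and it agrees with $\sigma_{t,t_0}$ on a fixed neighbourhood of $C\cap\operatorname{supp}\chi$. The cocycle identity gives the claim.
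\end{proof}

A \emph{region} is a closed subset which is a codimension zero submanifold with compact boundary. We say that a region $L$ \emph{shrinks to} $C$ if $C$ has a neighbourhood basis of regions $L=L_0\supset L_1\supset\cdots$, each obtained from the next by adding a collar. If $L\setminus A$ is relatively compact, it follows that
\begin{equation}\label{eq:shrink}
F(L,A)\xrightarrow{\ \simeq\ }F(C,A)\,.
\end{equation}
Indeed, the target is the colimit of the $F(L_j,A)$, and each inclusion $L_{j+1}\subset L_j$ has an inverse up to isotopies which are stationary near $A$.

\subsection{Linear approximations}

Let $\mathrm{Man}$ be the $\infty$-category of $n$-dimensional $G$-manifolds without boundary and spaces of smooth equivariant open embeddings. Pullback makes $F$ a presheaf of spaces on $\mathrm{Man}$. We use the language of manifold calculus \cite{BW13}.

\begin{definition}
A \emph{linear approximation} is a map of presheaves $F\to\Phi$ which is an equivalence on tubes, such that $\Phi(\emptyset)\simeq *$ and $\Phi(U\cup U')\simeq\Phi(U)\times_{\Phi(U\cap U')}\Phi(U')$ for open subsets $U,U'$ of a $G$-manifold.
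\end{definition}

\begin{construction}\label{con:tubes}
The presheaf $\Phi$ of the introduction is $\Phi(U)=\map(\Emb(-,U),F)$, the mapping space of presheaves on the full subcategory of tubes. It agrees with $F$ on tubes by the Yoneda lemma. By uniqueness of equivariant tubular neighbourhoods, $\Emb(G\times_HW,U)$ is equivalent to the space of pairs consisting of a point $x\in U$ with stabilizer $H$ and an $H$-isomorphism $W\cong T_xU/T_x(Gx)$. This space takes open unions in $U$ to homotopy pushouts. Hence $\Phi$ is a linear approximation.
\end{construction}

\begin{construction}\label{con:finite}
For finite $G$, repeat the construction with local diffeomorphisms in place of open embeddings. Taking the derivative at the origin identifies the space of equivariant local diffeomorphisms $G\times_HV\to U$, up to equivalence, with the fixed points of the frame bundle $\Fr(U)$ under the graph $\Gamma\le G\times O(n)$ of $V$. Moreover, $\Fr(G\times_HV)\simeq(G\times O(n))/\Gamma$. So tubes and local diffeomorphisms form the full subcategory of the orbit category of $G\times O(n)$ on the family of graph subgroups. By Elmendorf's theorem \cite{Elm83}, the restriction of $F$ to it is given by a $(G\times O(n))$-space $X$ with
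\[ X^\Gamma\simeq F(G\times_HV)=\Bb\Gamma^r(H,V)\,. \]
We obtain the linear approximation $U\mapsto\map^{G\times O(n)}(\Fr(U),X)$. This is the space of equivariant sections of $\Fr(U)\times_{O(n)}X\to U$.
\end{construction}

From now on $\Phi$ denotes any linear approximation. For regions $K\subset L$, possibly with corners, we write $\Phi(L)=\Phi(\inte L)$. We let $\Phi(L,K)$ be the homotopy fibre of $\Phi(L)\to\Phi(K)$ over the trivial connection. There is a natural \emph{scanning map} $F(L,K)\to\Phi(L,K)$.

\subsection{Handles}

We need the following consequence of Mayer's theory of special $G$-Morse functions \cite{May89}; see also \cite[Sec.~3]{Han08}.

\begin{theorem}[Mayer]\label{thm:handles}
A compact $G$-manifold is obtained from a collar of its boundary by attaching finitely many handles $G\times_H(D^i\times D(W))$ along $G\times_H(S^{i-1}\times D(W))$, where $H$ acts trivially on $D^i$ and orthogonally on $W$.
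\end{theorem}

We say that such a handle has \emph{type} $(H,i,W)$. In coordinates $(u,w)\in\R^i\times W$, put
\[ Q=G\times_H\{|u|\le2,\ |w|\le1\}\,,\qquad Q_0=Q\cap\{|u|\ge1\}\,. \]
We realize a handle attachment as a pair of regions $K\subset\inte L$, together with an open tube $G\times_H(\R^i\times W)\subset\inte L$ meeting $K$ in $\{|u|\ge1\}$, such that $L$ is a regular neighbourhood of $K\cup Q$. Then $L$ shrinks to $K\cup Q$, and $\inte K\cup\inte Q\subset\inte L$ is an isotopy equivalence.

\begin{lemma}\label{lem:model}
For $i\ge1$, the scanning map of such a pair $(L,K)$ is equivalent to
\[ s(H,i,W)\colon F(Q,Q_0)\longrightarrow\Phi(Q,Q_0)\simeq\Omega^iF\bigl(G\times_H(\R^i\times W)\bigr)\,. \]
\end{lemma}
\begin{proof}
By \eqref{eq:shrink} and gluing of germs, $F(L,K)\simeq F(K\cup Q,K)=F(Q,Q_0)$. By isotopy invariance and the pullback property, $\Phi(L,K)\simeq\Phi(Q,Q_0)$. To compute the latter, replace the pair $(\{|u|<2\},\{1<|u|<2\})$ by $(\R^i,\R^i\setminus0)$ and cover $\R^i\setminus0$ by the half-spaces $\pm u_j>0$. Their nonempty intersections are isotopy equivalent to $\R^i$, and the nerve is $S^{i-1}$. So $\Phi(Q)\to\Phi(Q_0)$ is the inclusion of constant maps $Y\to\map(S^{i-1},Y)$, where $Y=F(G\times_H(\R^i\times W))$. Its homotopy fibre is $\Omega^iY$.
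\end{proof}

\section{The equivariant Mather--Thurston theorem}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}. In the first two subsections, $A\subset\inte K$ and $K\subset\inte L$ are regions with $L\setminus A$ relatively compact. We allow $A$ to be empty.

\subsection{Enlarging a collar}

Choose a bicollar $\partial K\times(-2,2)\subset\inte L\setminus A$ which meets $K$ in $\partial K\times(-2,0]$. For a continuous function $f\colon\partial K\to(-2,2)$, let $K_f$ be obtained from $K$ by replacing this part with $\{(x,u)\mid u\le f(x)\}$.

\begin{lemma}\label{lem:collar}
If $|f|<1$, then $F(L,K_1)\subset F(L,K_f)$ is an $E$-equivalence for every solvable local system $E$ on the target.
\end{lemma}
\begin{proof}
The target is the filtered union of the $F(L,K_g)$ for smooth $g$ with $f<g<1$. So we may assume that $f$ is smooth and, after reparametrizing the bicollar, that $f=0$.

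The contractible group $D=\Diff_c^\infty((0,2))$ acts on the collar coordinate. For $\gamma\in D$, a path from the identity to $\gamma$ gives a homotopy from the identity of $F(L,K_0)$ to the pushforward $\gamma_*$. The loops traced by the vertex define a homomorphism $D\to\pi_1F(L,K_0)$. Since $D$ is perfect \cite{Thu74,Eps84}, these loops act trivially on $E$. Consequently, applying $\gamma_*$ to simplices and leaving coefficients unchanged is a chain map of $C_*(F(L,K_0);E)$ which is homotopic to the identity.

Every chain lies in $F(L,K_\delta)$ for some $0<\delta<1$, and any $\gamma$ with $\gamma(\delta)=1$ carries it into $F(L,K_1)$. This proves surjectivity. For injectivity, let $z=\partial w$ with $z$ in $F(L,K_1)$. Choose $\delta$ so that $z$ lies in $F(L,K_{1+\delta})$ and $w$ in $F(L,K_\delta)$, and choose $\gamma$ as before with support in $(0,1+\delta)$. Then $z=\gamma_*z=\partial\gamma_*w$ bounds in $F(L,K_1)$.
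\end{proof}

\subsection{Restriction is a homology fibration}

The next statement is a homology fibration property in the sense of \cite{MS76}.

\begin{proposition}\label{prop:fibration}
Let $Z$ be the homotopy fibre of $F(L,A)\to F(K,A)$. Then $F(L,K)\to Z$ is an $E$-equivalence for every solvable local system $E$ on $Z$. If $F(L,K)$ is simply connected, this map is an equivalence.
\end{proposition}
\begin{proof}
For the second assertion it suffices to prove that the map is an $E$-equivalence for arbitrary $E$. In that case every $F(L,K_f)$ is simply connected, being a filtered union of copies of $F(L,K)$. So in both cases $E$ becomes solvable after pullback along any map $F(L,K_f)\to Z$, and this is all we shall use.

For a simplex $T$, a connection $\sigma\in F(K,A)(T)$ and a subset $O\subset T$, define a presheaf
\[ X_O(S)=\{(u\colon S\to O,\ h\in F(L,A)(S))\mid h|_K=u^*\sigma\}\,. \]
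Let $\mathcal J$ be the category of pairs $(T,\sigma)$ and continuous maps compatible with the connections. In each simplicial degree, the diagrams $\Sing T$ and $X_T$ on $\mathcal J$ are disjoint unions of corepresentable functors. Their homotopy colimits are therefore $F(K,A)$ and $F(L,A)$. In particular, $B\mathcal J\simeq F(K,A)$. It follows that $Z$ is the homotopy colimit of the $X_T$ over the weakly contractible $\infty$-category $\mathcal J\times_{B\mathcal J}*$.

It is thus enough to show that all maps in this last diagram are $E$-equivalences. By two-out-of-three, we only need to treat the inclusions $X_{\{t\}}\to X_T$ for $t\in T$.

Fix $t_0\in T$ and apply Lemma~\ref{lem:extend} with $U=\inte L\setminus A$. Since $\varphi_t$ is $C^1$-close to the identity, there is a neighbourhood $O_0$ of $t_0$ on which $\varphi_t^{-1}K=K_{f_t}$ for a continuous family of functions with $|f_t|<1$. Let $O\subset O_0$ be convex and open. Pullback by $\varphi$ identifies $X_O$ with the presheaf of pairs $(u,h)$ such that $h$ is trivial along $\{(s,x)\mid x\in K_{f_{u(s)}}\}$. This gives an inclusion
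\begin{equation}\label{eq:local}
\Sing O\times F(L,K_1)\subset X_O\,.
\end{equation}

For continuous $g\colon\partial K\to(-1,1)$, let $O_g=\{t\in O\mid f_t<g\}$. Triviality of a germ is an open condition. Hence the subpresheaves $\Sing O_g\times F(L,K_g)$ cover $X_O$, while the $\Sing O_g\times F(L,K_1)$ cover the source of \eqref{eq:local}. On a finite intersection, the inclusion takes the form
\[ \Sing\Bigl(\bigcap\nolimits_jO_{g_j}\Bigr)\times F(L,K_1)\subset\Sing\Bigl(\bigcap\nolimits_jO_{g_j}\Bigr)\times F(L,K_{\max_jg_j})\,. \]
This is an $E$-equivalence by Lemma~\ref{lem:collar} and the Serre spectral sequence of the first projection. By Mayer--Vietoris, so is \eqref{eq:local}. For $t\in O$, the inclusion $F(L,K_1)\subset X_{\{t\}}=F(L,K_{f_t})$ is also an $E$-equivalence. As $O$ is contractible, we conclude the same for $X_{\{t\}}\to X_O$.

Finally, cover $T$ by finitely many convex open sets of this kind. All inclusions between their nonempty intersections induce $E$-equivalences on the spaces $X_O$, and the nerve of the cover is contractible. A second application of Mayer--Vietoris shows that $X_{\{t\}}\to X_T$ is an $E$-equivalence.
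\end{proof}

\subsection{Scanning a single handle}

\begin{lemma}\label{lem:simply}
If $W^H\ne0$, then $F(Q,Q_0)$ is simply connected.
\end{lemma}
\begin{proof}
Let $D$ be the group of compactly supported equivariant $C^r$-diffeomorphisms of $U=G\times_H(\{|u|<1\}\times W)$. Every edge of $F(Q,Q_0)$ is homotopic to the concatenation of the pieces of any subdivision. By Lemma~\ref{lem:extend}, restriction $\Bb D\to F(Q,Q_0)$ is therefore surjective on $\pi_1$. A loop in $\Bb D$ has compact support. By cutting off a translation in the direction of $W^H$, we find a compactly supported isotopy of $U$ which moves this support off $Q$. So the loop is freely homotopic to one whose restriction is constant.
\end{proof}

\begin{proposition}\label{prop:handle}
For $i\ge1$, the map $s(H,i,W)$ is acyclic. It is an equivalence if $W^H\ne0$.
\end{proposition}
\begin{proof}
The second assertion follows from the first and Lemma~\ref{lem:simply}. We prove the first by induction on $i$. On $G\times_H(\R^i\times W)$, consider the function $(|u|^2-1)^2+|w|^2$, and let $K$ and $L$ be its sublevel sets at $1/2$ and $2$. Then $L$ is a closed tube, and it is obtained from $K$ by attaching a handle of type $(H,i,W)$. Moreover,
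\[ K\cong G\times_H\bigl(S^{i-1}\times D(\R\oplus W)\bigr)\,. \]

We claim that $F(K)\to\Phi(K)$ is an equivalence. For $i=1$, the region $K$ consists of two closed tubes, and both functors turn disjoint unions into products. For $i\ge2$, it is obtained from a closed tube $K'$ by attaching a handle of type $(H,i-1,\R\oplus W)$. By induction and Lemma~\ref{lem:simply}, $F(K,K')\to\Phi(K,K')$ is an equivalence of simply connected spaces. By Proposition~\ref{prop:fibration}, the source is the homotopy fibre of $F(K)\to F(K')$. Since $F(K')\simeq\Phi(K')$ is connected, the claim follows.

Consequently, the homotopy fibre of $F(L)\to F(K)$ is $\Phi(L,K)$. This is a loop space by Lemma~\ref{lem:model}, so every local system on it is solvable. Proposition~\ref{prop:fibration} now says that $F(L,K)\to\Phi(L,K)$ is acyclic.
\end{proof}

\subsection{Assembling the argument}

\begin{theorem}\label{thm:scanning}
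For every compact $G$-manifold $M$ and every linear approximation $\Phi$, the scanning map $F(\widehat M,A_M)\to\Phi(\widehat M,A_M)$ is acyclic.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:handles}, attaching all $0$-handles first. We obtain regions
\[ A_M=K_{-1}\subset K_0\subset\dots\subset K_l=\widehat M\,, \]
each in the interior of the next. Here $K_0$ is the disjoint union of a collar enlargement of $A_M$ and finitely many closed tubes. For $j\ge1$, the region $K_j$ is obtained from $K_{j-1}$ by attaching a handle with $i\ge1$. The scanning map of $(K_0,K_{-1})$ is an equivalence, because the collar contributes a contractible factor on both sides. For $j\ge1$, the scanning map of $(K_j,K_{j-1})$ is acyclic by Proposition~\ref{prop:handle}, and its target is therefore a connected loop space. The fibre sequences
\[ \Phi(\widehat M,K_j)\longrightarrow\Phi(\widehat M,K_{j-1})\longrightarrow\Phi(K_j,K_{j-1}) \]
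then show that $\Phi(\widehat M,K_j)$ is connected with solvable fundamental group for all $j\ge0$.

We prove by descending induction that the scanning map of $(\widehat M,K_j)$ is acyclic for $j\ge-1$. For $j=l$ both sides are contractible. Suppose that the statement holds for some $j\ge0$. Let $Z$ be the homotopy fibre of $F(\widehat M,K_{j-1})\to F(K_j,K_{j-1})$ and consider
\[ F(\widehat M,K_j)\longrightarrow Z\longrightarrow\Phi(\widehat M,K_j)\,. \]
Every local system $E$ on the right-hand space is solvable. The first map is an $E$-equivalence by Proposition~\ref{prop:fibration}, and the composite is one by induction. So the second map is acyclic. The scanning map of $(\widehat M,K_{j-1})$ is now part of a map of fibre sequences which is acyclic on fibres and bases, and hence it is acyclic.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Combine \eqref{eq:bar} and Theorem~\ref{thm:scanning} with Construction~\ref{con:tubes} and Construction~\ref{con:finite}, respectively. For $M=D(V)$, sections are $G$-maps $D(V)\to X$. The fixed section extends over the disk, so it is homotopic to a constant one, and the section space is $(\Omega^VX)^G$. Finally, $\Bb\Gamma^r(H,V)$ is connected. For $1\le i\le\dim V^H$, write $V=\R^i\oplus W$. By Proposition~\ref{prop:handle}, $\Omega^i\Bb\Gamma^r(H,V)$ receives an acyclic map from a connected space, so it is connected as well.
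\end{proof}

\section{The equivariant Tsuboi theorem}

In this section $r=1$. We will deduce Theorem~\ref{thm:C} from the following local statement.

\begin{theorem}\label{thm:acyclic}
Let $V$ be an orthogonal $G$-representation with $V^G\ne0$, and let $D$ be its group of compactly supported equivariant $C^1$-diffeomorphisms. Then $\Bb D$ has the integral homology of a point.
\end{theorem}

\subsection{Null families}

Fix a unit vector $e\in V^G$. A \emph{similarity} is a map $v\mapsto cv+be$ with $c>0$ and $b\in\R$. For $g\in D$, put $|g|=\sup_v\|d_vg-1\|$, so that $1+|gg'|\le(1+|g|)(1+|g'|)$. The \emph{size} of a simplex $\sigma$ of $\Bb D$ is
\[ \|\sigma\|=\sup_{s,t}|\sigma(s)\sigma(t)^{-1}|\,, \]
and its \emph{support} is the closure of the union of the supports of these diffeomorphisms. Only the trivial simplices have size zero. Similarities act by conjugation and preserve sizes.

A countable family of simplices is \emph{null} if, for every $\varepsilon>0$, only finitely many members have size greater than $\varepsilon$. We use the same word for families of numbers. Finitely many $k$-simplices with disjoint supports have a \emph{sum}: normalize each to be the identity at the first vertex, and compose them. A null family supported in pairwise disjoint balls with bounded union also has a sum, since the series $\sum_i(\sigma_i(t)-\id)$ converges in $C^1$, uniformly in $t$. Sums commute with simplicial operators, and the size of a sum is the supremum of the sizes.

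\begin{definition}
For a countable set $\Lambda$, let $\cB(\Lambda)$ be the simplicial set of null families $(\sigma_\lambda)_{\lambda\in\Lambda}$ of simplices of $\Bb D$. For $R\colon\Lambda\to(0,\infty)$, let $\cB_R(\Lambda)$ consist of the families with $\sigma_\lambda$ supported in the closed ball of radius $R(\lambda)$ about the origin.
\end{definition}

The simplicial set $\cB(\Lambda)$ has one vertex and is the filtered union of the $\cB_R(\Lambda)$. It turns finite disjoint unions into products. A map $f\colon\Lambda'\to\Lambda$ with finite fibres induces $f^*\colon\cB(\Lambda)\to\cB(\Lambda')$.

There is a constant $\eta_0>0$ for which the following holds.

\begin{lemma}\label{lem:moves}
Let $(\eta_\lambda)$ be a null family in $(0,\eta_0]$. Each of the following operations is homotopic to the inclusion.
\begin{enumerate}
\item The map $\cB_R(\Lambda)\to\cB(\Lambda)$ given by similarities $c_\lambda v+b_\lambda e$, where $|c_\lambda-1|\le\eta_\lambda$ and $b_\lambda$ is arbitrary.
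\item The map $\cB_1(\Lambda)\to\cB_2(\Lambda)$ given by dilations $c_\lambda v$, where $|c_\lambda-1|\le\eta_\lambda$.
\item Given, for each $\lambda$, finitely many balls of radius at most $\tau_\lambda$, with centres on $\R e$ at mutual distance at least $\tau_\lambda/\eta_\lambda$: the map from the families supported in these balls to $\cB(\Lambda)$ which translates each ball along $e$ by its own amount, of absolute value at most $\tau_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi$ be a bump function which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $a(v)=cv+be$ and $s\in[0,1]$, the equivariant map
\[ u_s(v)=v+s\,\chi(|v|/\rho)\,(a(v)-v) \]
satisfies $|u_s|\le C(|c-1|+|b|/\rho)$ with $C$ depending only on $\chi$. If this bound is at most $1/2$, then $u_s\in D$ and $|u_s^{-1}|\le2|u_s|$. Also $u_1=a$ on the ball of radius $\rho$.

In the first case take $\rho\ge\max(R(\lambda),|b_\lambda|/\eta_\lambda)$, and in the second take $\rho=1$. In the third use the construction around each centre, with $\rho=\tau_\lambda/4\eta_\lambda$. For small $\eta_0$ we obtain paths $u_\lambda$ in $D$, starting at the identity, whose sizes are bounded by a constant multiple of $\eta_\lambda$. The required simplicial homotopy sends a family $\sigma$ and an affine map $\alpha\colon\Delta^k\to[0,1]$ to the null family $t\mapsto u_{\lambda,\alpha(t)}\sigma_\lambda(t)$.
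\end{proof}

We will prove by induction on $k\ge1$ that $H_k(\cB(\Lambda))=0$ for \emph{all} countable $\Lambda$. Theorem~\ref{thm:acyclic} is the case of a one-point set. Until the end of Section~\ref{sec:infinite}, we assume that the reduced homology of every $\cB(\Lambda)$ vanishes below degree $k$, and we write
\[ \cH(\Lambda)=H_k(\cB(\Lambda))\,. \]
By the K\"unneth theorem, $\cH(\Lambda_0\sqcup\Lambda_1)=\cH(\Lambda_0)\oplus\cH(\Lambda_1)$.

A class $z\in H_k(Y)$ of a pointed space is \emph{primitive} if its image under the diagonal is $z\times1+1\times z$. Pointed maps preserve primitive classes. Again by K\"unneth, every class in $\cH(\Lambda)$ is primitive, so it has a primitive representative $z\in H_k(\cB_R(\Lambda))$ for large $R$. Suppose that $f,g\colon\cB_R(\Lambda)\to\cB(\Lambda')$ take values supported, at each index, in two fixed disjoint closed sets. Their sum factors through the diagonal, and therefore
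\begin{equation}\label{eq:additive}
(f+g)_*z=f_*z+g_*z\qquad\text{for primitive }z\,.
\end{equation}

It is useful to represent classes by families of chains. We use reduced chains of $\Bb D$, in which the trivial simplices are zero. Let $C_*(\Lambda)$ be the complex of families $(z_\lambda)$ of such chains which are \emph{bounded}, meaning that their $\ell^1$-norms are bounded, and \emph{null}, meaning that the largest sizes of their simplices form a null family.

\begin{lemma}\label{lem:chains}
We have $H_j(C_*(\Lambda))=0$ for $j<k$, and $H_k(C_*(\Lambda))=\cH(\Lambda)$.
\end{lemma}
\begin{proof}
Consider the filtered colimit of the complexes $\bigoplus_a\widetilde C_*(\cB(\Lambda_a))$ over all finite partitions $\Lambda=\bigsqcup_a\Lambda_a$. Its natural map to $C_*(\Lambda)$ is an isomorphism. Indeed, a bounded family can be written as $\sum_{\nu=1}^b\epsilon_\nu(\lambda)\sigma_\nu(\lambda)$ with signs $\epsilon_\nu(\lambda)$, and partitioning by the signs proves surjectivity. If $\sum_\nu n_\nu\sigma_\nu(\lambda)=0$ for every $\lambda$, partition according to which of the $\sigma_\nu(\lambda)$ coincide and which are trivial. The chain vanishes on each part, which proves injectivity. The inductive hypothesis and the additivity of $\cH$ now give the result.
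\end{proof}

\subsection{Finite sums}

If the fibres of $\beta\colon\Lambda'\to\Lambda$ have bounded cardinality, adding chains over the fibres defines $\beta_\sharp\colon\cH(\Lambda')\to\cH(\Lambda)$. For injective $\beta$ this is extension by trivial simplices. The next proposition removes the bound on the cardinality.

\begin{proposition}\label{prop:sums}
For maps $\pi\colon\Lambda'\to\Lambda$ with finite fibres there are homomorphisms $\pi_!\colon\cH(\Lambda')\to\cH(\Lambda)$ which commute with restriction to subsets of $\Lambda$ and satisfy
\[ \id_!=\id\,,\qquad(\pi\circ\beta)_!=\pi_!\circ\beta_\sharp \]
whenever $\beta$ has fibres of bounded cardinality.
\end{proposition}
\begin{proof}
Represent a class by a primitive $z\in H_k(\cB_R(\Lambda'))$, where $R$ has a constant value $R_\lambda$ on each fibre. Put $\tau_\lambda=3R_\lambda\cdot|\pi^{-1}(\lambda)|$; empty fibres play no role. Choose a null family $(\eta_\lambda)$ in $(0,\eta_0]$. A \emph{placement} is a function $p\colon\Lambda'\to\R$ whose values on the fibre over $\lambda$ are at mutual distance at least $\tau_\lambda/\eta_\lambda$. It defines a map
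\[ \Sigma_p\colon\cB_R(\Lambda')\longrightarrow\cB(\Lambda) \]
which translates the $i$-th member of a family by $p(i)e$ and takes the sum over each fibre.

We claim that $(\Sigma_p)_*z=(\Sigma_q)_*z$ for any two placements. Number the elements of each fibre $1,2,\dots$. By parts (1) and (3) of Lemma~\ref{lem:moves}, we may translate $q$ far to the right on each fibre and then move each value of $p$ and $q$ by at most $\tau_\lambda$. In this way we arrange that
\[ p(i)<q(i)\qquad\text{and}\qquad p(i)\equiv q(i)\equiv3R_\lambda i\pmod{\tau_\lambda}\,. \]
Let $\gamma\colon\cB_R(\Lambda')\to\cB(\Lambda)$ place a copy of the $i$-th member at each of the points
\[ p(i)+\tau_\lambda,\ p(i)+2\tau_\lambda,\ \dots,\ q(i)-\tau_\lambda \]
and take the sum over each fibre. These points, together with the $p(i)$ and $q(i)$, are distinct multiples of $3R_\lambda$, so all supports are disjoint. Translation by $\tau_\lambda e$ carries $\Sigma_p+\gamma$ to $\gamma+\Sigma_q$. By Lemma~\ref{lem:moves}(1) and \eqref{eq:additive},
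\[ (\Sigma_p)_*z+\gamma_*z=\gamma_*z+(\Sigma_q)_*z\,, \]
which proves the claim.

Define $\pi_!z=(\Sigma_p)_*z$. Any two representatives agree after enlarging $R$, and a sufficiently spread out $p$ is a placement for any finite number of choices of $R$ and $\eta$. So $\pi_!$ is well defined and additive. It commutes with restriction by construction, and $\id_!=\id$ as we may take $p=0$. For injective $\beta$, the last formula follows by restricting a placement. In general, partition the source of $\beta$ into finitely many subsets on which $\beta$ is injective, and use the additivity of $\cH$.
\end{proof}

\subsection{Subdivision}

Let $\N=\{0,1,\dots\}$, and let $\sh$ be the self-map $(\lambda,j)\mapsto(\lambda,j+1)$ of $\Lambda\times\N$.

\begin{proposition}\label{prop:subdivide}
For every $z\in\cH(\Lambda)$ there is a class $y\in\cH(\Lambda\times\N)$ with $y|_{\Lambda\times0}=z$ and $\sh^*y=y$.
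\end{proposition}
\begin{proof}
Represent $z$ by a cycle $(z_\lambda)$ of $C_k(\Lambda)$. Let $\Sd$ be barycentric subdivision and $\Theta$ the usual chain homotopy from the identity to $\Sd$. Put $z_{\lambda,j}=\Sd^jz_\lambda$ and $w_{\lambda,j}=\Theta z_{\lambda,j}$, so that
\begin{equation}\label{eq:telescope}
z_{\lambda,j}-z_{\lambda,j+1}-\partial w_{\lambda,j}=0\,.
\end{equation}
The simplices of these chains, together with all their faces, form a null family. Indeed, their sizes are bounded by the sizes occurring in $z_\lambda$, and for fixed $\lambda$ they tend to zero with $j$ by uniform continuity. Let $\mathcal S_i$ be the set of nontrivial $i$-simplices which occur.

By induction on $1\le i<k$, we construct $(\kappa\sigma)_{\sigma\in\mathcal S_i}\in C_{i+1}(\mathcal S_i)$ with
\[ \partial\kappa\sigma=\sigma-\kappa\partial\sigma\,, \]
where $\kappa$ is extended linearly and is zero in degree zero. The right-hand sides form a bounded family of cycles. This family is null, because a given nontrivial simplex is a face of only finitely many elements of $\mathcal S_i$. So $\kappa$ exists by Lemma~\ref{lem:chains}. In the same way,
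\[ c(\sigma)=\sigma-\kappa\partial\sigma\qquad(\sigma\in\mathcal S_k) \]
is a bounded null family of cycles. The linear extension of $c$ is the identity on cycles.

Suppose that $\pi\colon I\to\Lambda\times\N$ has finite fibres, and that $I$ indexes a null family of elements $\sigma_i\in\mathcal S_k$ with signs $\epsilon_i$. Then $(\epsilon_ic(\sigma_i))_{i\in I}$ defines a class in $\cH(I)$, and we write $\langle I\rangle\in\cH(\Lambda\times\N)$ for its image under $\pi_!$. This is additive under disjoint unions.

Write each $z_{\lambda,j}$ as a sum of signed simplices without cancellation, and let $I$ index all the terms. Put $y=\langle I\rangle$. Over $\Lambda\times0$ the fibres of $I$ have bounded cardinality. Hence $y|_{\Lambda\times0}$ is represented by $c(z_\lambda)=z_\lambda$.

Let $I'$ index the terms of $-z_{\lambda,j+1}$, regarded as lying over $(\lambda,j)$, so that $\langle I'\rangle=-\sh^*y$. Let $J$ index the terms of the chains $-w_{\lambda,j}$, and let $I''$ index the nontrivial signed faces of these terms. The map $I''\to J$ has fibres of cardinality at most $k+2$. Summing over the fibre belonging to a simplex $\omega$ gives $\pm c(\partial\omega)=\pm\partial\omega$, and these chains form a boundary in $C_*(J)$. So $\langle I''\rangle=0$ by Proposition~\ref{prop:sums}.

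On the other hand, by \eqref{eq:telescope}, the elements of $I\sqcup I'\sqcup I''$ over each $(\lambda,j)$ can be grouped into pairs with equal simplices and opposite signs. Summing first over these pairs gives zero. Therefore
\[ 0=\langle I\sqcup I'\sqcup I''\rangle=y-\sh^*y\,.\qedhere \]
\end{proof}

\subsection{Infinite sums}\label{sec:infinite}

We would like to add up all the levels of the class $y$. Since their supports may grow quickly, we first slow this growth down by repeating levels.

\begin{proposition}\label{prop:swindle}
If $y\in\cH(\Lambda\times\N)$ satisfies $\sh^*y=y$, then $y|_{\Lambda\times0}=0$.
\end{proposition}
\begin{proof}
We omit the index set $\Lambda\times\N$ from the notation. Choose a primitive representative $y\in H_k(\cB_R)$, with $R(\lambda,j)$ nondecreasing in $j$. Choose $R'$ with $R'(\lambda,j)\ge R(\lambda,j+1)$ such that $\sh^*y=y$ holds in $H_k(\cB_{R'})$. For a null family $(\eta_\lambda)$ in $(0,\eta_0]$, put
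\[ \rho(\lambda,m)=R'(\lambda,0)(1+\eta_\lambda m)\,. \]
Since $\rho(\lambda,m)\to\infty$ as $m\to\infty$, there are nondecreasing surjections $f_\lambda\colon\N\to\N$ with $R'(\lambda,f_\lambda(m))\le\rho(\lambda,m)$. They define a self-map $f$ of $\Lambda\times\N$ with finite fibres, and we obtain maps $f^*\colon\cB_{R'}\to\cB_\rho$ and $(f\circ\sh)^*\colon\cB_R\to\cB_\rho$. We claim that
\begin{equation}\label{eq:slow}
(f\circ\sh)^*y=f^*y\quad\text{in }H_k(\cB_\rho)\,.
\end{equation}
Partition $\Lambda\times\N$ into the subset on which $f\circ\sh=f$ and the subset on which $f\circ\sh=\sh\circ f$. The two classes have the same restriction to the first subset trivially, and to the second by the choice of $R'$. Both classes are primitive, and a primitive class of a product is determined by its two projections. This proves \eqref{eq:slow}.

Let $x\in H_k(\cB_1)$ be obtained from $f^*y$ by dilating the member with index $(\lambda,m)$ by $1/\rho(\lambda,m)$. It is primitive. By \eqref{eq:slow}, the class $\sh^*x$ is obtained from $x$ by dilations with factors
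\[ \frac{\rho(\lambda,m)}{\rho(\lambda,m+1)}=1-\frac{\eta_\lambda}{1+\eta_\lambda(m+1)}\,. \]
The last terms form a null family on $\Lambda\times\N$. So Lemma~\ref{lem:moves}(2) gives $\sh^*x=x$ in $H_k(\cB_2)$.

Now let $a_\lambda(v)=(1-\eta_\lambda)v+5e$. The images of the closed ball of radius $2$ under the powers $a_\lambda^m$, $m\ge0$, are pairwise disjoint and have bounded union. Applying $a^m_\lambda$ to the member with index $(\lambda,m)$ and summing over $m$ defines a map
\[ \Sigma\colon\cB_2(\Lambda\times\N)\longrightarrow\cB(\Lambda)\,,\qquad\text{which satisfies}\qquad\Sigma=(-)|_{\Lambda\times0}+a\circ\Sigma\circ\sh^*\,. \]
By \eqref{eq:additive} and Lemma~\ref{lem:moves}(1), we get $\Sigma_*x=x|_{\Lambda\times0}+\Sigma_*x$. Thus $x|_{\Lambda\times0}=0$ in $\cH(\Lambda)$. This class is the image of $y|_{\Lambda\times0}$ under a family of dilations, which is an automorphism of $\cB(\Lambda)$.
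\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Propositions~\ref{prop:subdivide} and~\ref{prop:swindle} show that $\cH(\Lambda)=0$ for every countable $\Lambda$. This completes the induction on $k$.
\end{proof}

\subsection{From representations to manifolds}

\begin{proposition}\label{prop:fibres}
Let $V$ be a representation of a finite group $H$.
\begin{itemize}
\item If $V^H\ne0$, then $\Bb\Gamma^1(H,V)$ is contractible.
\item If $V^H=0$, then for every $r$ the space $\Bb\Gamma^r(H,V)$ is the homotopy fibre of $B\mathcal G\to B\GL(V)^H$, where $\mathcal G$ is the discrete group of germs at the origin of equivariant $C^r$-diffeomorphisms. It has $\Bb\GL(V)^H$ as a retract.
\end{itemize}
\end{proposition}
\begin{proof}
For the first part we use induction on $|H|$. Apply Theorem~\ref{thm:B} to the group $H$, and put $d=\dim V^H\ge1$. By Theorem~\ref{thm:acyclic}, the loop space $(\Omega^VX)^H$ has the homology of a point, so it is contractible. The sphere $S^V$ is obtained from $S^d$ by attaching cells with proper isotropy groups $H'<H$. For these, $V^{H'}\ne0$, so $X^{H'}$ is contractible by induction. Hence $(\Omega^VX)^H\to\Omega^dX^H$ is an equivalence. Since $X^H$ is $d$-connected, it is contractible.

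For the second part, shrinking gives $F(V)\simeq F(\{0\})$. All equivariant maps fix the origin, so connections along $\{0\}$ integrate to families of germs. Thus $F(\{0\})=\mathcal G_\bullet/\mathcal G$, where $\mathcal G_\bullet$ is the simplicial group of continuous families of such germs. This quotient is the homotopy fibre of $B\mathcal G\to B\mathcal G_\bullet$. The homotopy $g(tv)/t$ deforms $\mathcal G_\bullet$ onto $\Sing\GL(V)^H$. The derivative at the origin and the inclusion of the linear maps give the retraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Use the regions $K_j$ from the proof of Theorem~\ref{thm:scanning}. For $j\ge1$, Lemma~\ref{lem:model} gives $\Phi(K_j,K_{j-1})\simeq\Omega^i\Bb\Gamma^1(H,\R^i\oplus W)$ with $i\ge1$. This space is contractible by Proposition~\ref{prop:fibres}. So $\Phi(\widehat M,A_M)\simeq\Phi(K_0,A_M)$, which is the product of the spaces $\Bb\Gamma^1(H,W)$ over the $0$-handles. The factors with $W^H\ne0$ are contractible as well.

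A point in a collar, in a handle with $i\ge1$, or away from the centre of a $0$-handle has a nonzero tangent vector fixed by its stabilizer. The remaining factors therefore correspond exactly to the orbits of isolated points, and Theorem~\ref{thm:scanning} gives the first assertion. In particular, if there are no isolated points, the homotopy fibre of $B\Diff^1_G(M)^\delta\to B\Diff^1_G(M)$ has the homology of a point.

Conversely, suppose that there is an isolated point. Equivariant diffeomorphisms permute the finitely many isolated points. After choosing a metric, the formula
\[ g\longmapsto\sum_{x\text{ isolated}}\log|\det d_xg| \]
therefore defines a homomorphism $\Diff_G^1(M)\to\R$. It is nonzero on a radial dilation about one isolated orbit, cut off inside a tube, and such a dilation is isotopic to the identity. So $H_1(B\Diff^1_G(M)^\delta)\to H_1(B\Diff^1_G(M))$ is not injective.
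\end{proof}

\begin{thebibliography}{McD80}

\bibitem[AF78]{AF78} K.~Abe and K.~Fukui. \emph{On commutators of equivariant diffeomorphisms}. Proc. Japan Acad. Ser. A 54 (1978), 52--54.

\bibitem[AF01]{AF01} K.~Abe and K.~Fukui. \emph{On the structure of the group of equivariant diffeomorphisms of $G$-manifolds with codimension one orbit}. Topology 40 (2001), 1325--1337.

\bibitem[AF08]{AF08} K.~Abe and K.~Fukui. \emph{The first homology of the group of equivariant diffeomorphisms and its applications}. J. Topol. 1 (2008), 461--476.

\bibitem[Ban77]{Ban77} A.~Banyaga. \emph{On the structure of the group of equivariant diffeomorphisms}. Topology 16 (1977), 279--283.

\bibitem[BW13]{BW13} P.~Boavida de Brito and M.~Weiss. \emph{Manifold calculus and homotopy sheaves}. Homology Homotopy Appl. 15 (2013), 361--383.

\bibitem[Elm83]{Elm83} A.~D. Elmendorf. \emph{Systems of fixed point sets}. Trans. Amer. Math. Soc. 277 (1983), 275--284.

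\bibitem[Eps84]{Eps84} D.~B.~A. Epstein. \emph{Commutators of $C^\infty$-diffeomorphisms}. Comment. Math. Helv. 59 (1984), 111--122.

\bibitem[Hae71]{Hae71} A.~Haefliger. \emph{Homotopy and integrability}. In: Manifolds--Amsterdam 1970, Lecture Notes in Math. 197, Springer, 1971, 133--163.

\bibitem[Han08]{Han08} B.~Hanke. \emph{Positive scalar curvature with symmetry}. J. Reine Angew. Math. 614 (2008), 73--115.

\bibitem[Jur25]{Jur25} B.~Juran. \emph{A genuine equivariant recognition principle for finite groups}. 2025. arXiv:2508.04421.

\bibitem[Mat71]{Mat71} J.~N. Mather. \emph{The vanishing of the homology of certain groups of homeomorphisms}. Topology 10 (1971), 297--298.

\bibitem[Mat73]{Mat73} J.~N. Mather. \emph{Integrability in codimension 1}. Comment. Math. Helv. 48 (1973), 195--233.

\bibitem[May89]{May89} K.~H. Mayer. \emph{$G$-invariante Morsefunktionen}. Manuscripta Math. 63 (1989), 99--114.

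\bibitem[McD80]{McD80} D.~McDuff. \emph{The homology of some groups of diffeomorphisms}. Comment. Math. Helv. 55 (1980), 97--129.

\bibitem[MS76]{MS76} D.~McDuff and G.~Segal. \emph{Homology fibrations and the ``group-completion'' theorem}. Invent. Math. 31 (1976), 279--284.

\bibitem[Mei21]{Mei21} G.~Meigniez. \emph{Quasicomplementary foliations and the Mather--Thurston theorem}. Geom. Topol. 25 (2021), 643--710.

\bibitem[Nar23]{Nar23} S.~Nariman. \emph{Thurston's fragmentation and c-principles}. Forum Math. Sigma 11 (2023). arXiv:2011.04156.

\bibitem[RS00]{RS00} C.~Rourke and B.~Sanderson. \emph{Equivariant configuration spaces}. J. London Math. Soc. (2) 62 (2000), 544--552.

\bibitem[Seg78]{Seg78} G.~Segal. \emph{Classifying spaces related to foliations}. Topology 17 (1978), 367--382.

\bibitem[Thu74]{Thu74} W.~Thurston. \emph{Foliations and groups of diffeomorphisms}. Bull. Amer. Math. Soc. 80 (1974), 304--307.

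\bibitem[Tsu85]{Tsu85} T.~Tsuboi. \emph{On the homology of classifying spaces for foliated products}. In: Foliations (Tokyo, 1983), Adv. Stud. Pure Math. 5, 1985, 37--120.

\bibitem[Tsu89]{Tsu89} T.~Tsuboi. \emph{On the foliated products of class $C^1$}. Ann. of Math. (2) 130 (1989), 227--271.

\end{thebibliography}

\end{document}
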